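# Global convergence and exact accuracy of Gaussian filters in recursive estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extended Kalman filters and assumed density filters are widely used to estimate a fixed parameter from a stream of data. They read each observation once and keep only a Gaussian approximation of the posterior. Do they converge when run without projection, truncation, batching or warm start? This question has remained open even for logistic regression. It is answered here by viewing a filter as a gradient method for a running estimate of the information metric. Three results are proved, for a class of log-concave models and every Gaussian prior. First, the filters are stable: their precision grows linearly in every direction, almost surely. Second, they are consistent and asymptotically efficient, and they merge with the exact posterior in total variation. For logistic regression, this needs only two moments of the covariates. Third, the exact rate of merging is found. In a well-specified model, it is in general $n^{-1/2}\log n$ for the extended Kalman filter, but $n^{-1/2}(\log n)^{1/2}$ for the assumed density filter. An example shows that the extended Kalman filter for probit regression can diverge.

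## 1. Introduction

Gaussian filters have a long history in recursive estimation. Kalman's recursion was applied to logistic regression by Walker and Duncan [21], and later in [20, 8]. Opper [18] proposed to update by Bayes' rule and then match two moments, which is assumed density filtering. He derived its asymptotic efficiency on the premise that it converges. A variational filter was introduced in [13].

Existing convergence theorems modify the algorithm or assume that it behaves well. For logistic regression, Bercu, Godichon-Baggioni and Portier [2] truncate the Hessian weights from below. De Vilmarest and Wintenberger [7] analyse the extended Kalman filter under the hypothesis that it settles near the true parameter. In the logistic case, they verify this hypothesis only after truncation. General results on stochastic Newton methods rely on eigenvalue bounds or regularisation of the preconditioner [3, 16, 9]. Consistency of several particular approximate Bayesian schemes is proved in [5]. Online Bernstein–von Mises theorems are known with growing batches [14] and, recently, after a warm start [15].

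This paper treats the filters as they stand. It starts from the central idea of Zhou and Said [22], which builds on Amari [1]. If a stochastic gradient is taken with respect to the information metric, with step size $1/n$, then the divergence is a Lyapunov function, and linearisation at the true parameter yields an efficient estimator. A Gaussian filter is a recursion of this kind, in which the metric is the precision matrix divided by $n$. However, stability is a hypothesis in [22], and the metric is known. Here the metric is accumulated along the iterates and could degenerate if they wander off. Ruling this out is the main difficulty.

Section 2 defines four filters. Section 3 states the results, which are, informally, as follows.

- Proposition 3.1 states that the filters are stable, whatever the prior. The iterates are bounded on average, and this forces the metric to remain non-degenerate.
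- Propositions 3.2 and 3.3 state that the filters are consistent and asymptotically efficient, and satisfy a Bernstein–von Mises theorem.
- Proposition 3.4 gives the distance to the exact posterior, with its constant. Filters which evaluate derivatives at a point accumulate a logarithmic bias. For filters which average derivatives, this bias cancels when the model is well specified.

To the author's knowledge, these are the first such results for the unmodified filters. Section 4 applies them to regression. In particular, it shows that the truncation of [2, 7] is not needed for convergence, and it establishes Opper's premise for logistic and probit models.

The proofs occupy Section 5 and Appendices A and B. The classical theorems which they use are stated in Appendix C. Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the operator norm, and $\preceq$ the order on symmetric matrices. Repeated Greek indices are summed.

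## 2. Problem statement

Let $x_1,x_2,\ldots$ be independent copies of a random variable $x$. Let $\ell(\theta,x)$ be a measurable function which is convex and $C^2$ in $\theta\in\mathbb R^d$, and write $\ell_n(\theta)=\ell(\theta,x_n)$. Typically, $\ell$ is a negative log-likelihood, but the model need not contain the law of $x$. The parameter to be estimated is the minimiser $\theta^*$ of

$$D(\theta)=\mathbb E\,[\ell(\theta,x)-\ell(\theta^*,x)].$$

For a well-specified model, $D$ is the Kullback–Leibler divergence.

Fix any prior $Q_0=N(m_0,P_0)$ with $P_0$ positive definite. The exact posterior is $\Pi_n\propto e^{-\ell_1-\cdots-\ell_n}Q_0$. A Gaussian filter replaces it by $Q_n=N(m_n,P_n)$, computed from $Q_{n-1}$ and $x_n$ alone. Write $S_n=P_n^{-1}$, and let $\tilde Q_n\propto e^{-\ell_n}Q_{n-1}$ be the one-step posterior. Four filters are considered.

**(K)** The *Newton filter* is

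$$S_n=S_{n-1}+\nabla^2\ell_n(m_{n-1}),\qquad m_n=m_{n-1}-P_n\nabla\ell_n(m_{n-1}).\tag{2.1}$$

For generalised linear models with canonical link, this is the extended Kalman filter [17].

**(L)** The *Laplace filter* takes $m_n$ to be the mode of $\tilde Q_n$, and $S_n=S_{n-1}+\nabla^2\ell_n(m_n)$.

**(A)** The *assumed density filter* takes $m_n$ and $P_n$ to be the mean and covariance of $\tilde Q_n$.

**(V)** The *variational filter* takes $Q_n$ to be the Gaussian $Q$ which minimises $\mathrm{KL}(Q\,\|\,\tilde Q_n)$.

Set $\chi=0$ for (K) and (L), and $\chi=1$ for (A) and (V).

The update of $m_n$ in (2.1) is a gradient step of size $1/n$ for the metric $S_n/n$. The problem is to decide whether $m_n$ converges to $\theta^*$, whether $S_n/n$ converges to the information metric at $\theta^*$, and how close $Q_n$ comes to $\Pi_n$.

## 3. Main results

The assumptions involve a measurable function $G(x)\ge1$ with $\mathbb E\,G(x)<\infty$. The inequalities are required for all $\theta$ and $x$.

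**(d1)** $\mathbb E\,\nabla\ell(\theta^*,x)=0$, and $H=\mathbb E\,\nabla^2\ell(\theta^*,x)$ is positive definite.

**(d2)** For each $x$, the kernel of $\nabla^2\ell(\theta,x)$ does not depend on $\theta$.

**(u1)** $\|\nabla^2\ell(\theta,x)\|\le G(x)$ and $|\nabla\ell(\theta,x)|^2\le G(x)(1+|\theta-\theta^*|^2)$. For filter (K), it is required that $|\nabla\ell(\theta,x)|^2\le G(x)$.

**(u2)** For some constant $0\le\kappa<2$, with $e=\theta-\theta^*$,

$$e^\top\nabla^2\ell(\theta,x)\,e\;\le\;\kappa\,\langle\nabla\ell(\theta,x)-\nabla\ell(\theta^*,x),\,e\rangle+G(x).$$

For filter (A), Assumption (u2) may be replaced by

**(u2′)** $\nabla\ell$ and $\nabla^2\ell$ are bounded, uniformly in $\theta$ and $x$.

These assumptions are in force in the four propositions below, each of which applies to each filter. The last proposition also uses

**(u3)** $\ell$ is $C^4$ in $\theta$, its third and fourth derivatives have norm at most $G(x)$, and $\mathbb E\,G(x)^2<\infty$.

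Let $s_n=\nabla\ell_n(\theta^*)$, and define

$$\Sigma^*=\mathbb E\,s_1s_1^\top,\qquad\Gamma=H^{-1}\Sigma^*H^{-1},\qquad\lambda_n=\log\log(n+16).$$

In a well-specified regular model, $\Sigma^*=H$ is the Fisher information.

**Proposition 3.1 (stability).** *Almost surely,*

$$|m_n-\theta^*|^2+\sum_{k\le n}|m_k-\theta^*|=O(n),\tag{3.1}$$

$$\|S_n\|=O(n),\qquad\|P_n\|=O(1/n).\tag{3.2}$$

**Proposition 3.2 (consistency and almost-sure rate).** *Almost surely, $S_n/n\to H$ and $|m_n-\theta^*|=O(\sqrt{\lambda_n/n})$.*

**Proposition 3.3 (asymptotic efficiency).**

*(i) The means satisfy*

$$\sqrt n\,(m_n-\theta^*)=-H^{-1}n^{-1/2}\sum_{k\le n}s_k+o_{\mathbb P}(1).$$

*Hence $\sqrt n(m_n-\theta^*)$ converges in law to $N(0,\Gamma)$. If $\Sigma^*=H$, this covariance is the Cramér–Rao bound $H^{-1}$.*

*(ii) The total variation distance $d_{TV}(Q_n,\Pi_n)=\sup_E|Q_n(E)-\Pi_n(E)|$ converges to zero in probability.*

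Under (u3), let $T=\nabla^3D(\theta^*)$. For a matrix $M$, let $T[M]$ be the vector with components $T_{\alpha\beta\nu}M_{\beta\nu}$. Define

$$B=\tfrac12\,T[\Gamma-\chi H^{-1}],\qquad\Xi_{\alpha\alpha'}=T_{\alpha\beta\nu}T_{\alpha'\beta'\nu'}\Gamma_{\beta\beta'}\Gamma_{\nu\nu'}.$$

**Proposition 3.4 (exact distance to the posterior).** *Assume also (u3). There are random vectors $Z_n$, the same for all four filters, which converge in law to $Z\sim N(0,\Xi)$ and satisfy, almost surely,*

$$\sqrt{2\pi n}\;d_{TV}(Q_n,\Pi_n)=\Big|H^{-1/2}\big(B\log n+Z_n\sqrt{\log n}\,\big)\Big|+O(\lambda_n).\tag{3.3}$$

*Remark 3.5.* Suppose $\Sigma^*=H$. For (K) and (L), formula (3.3) gives

$$\frac{\sqrt n}{\log n}\,d_{TV}(Q_n,\Pi_n)\longrightarrow\frac{|H^{-1/2}\,T[H^{-1}]|}{2\sqrt{2\pi}}\quad\text{in probability.}$$

For (A) and (V), one has $B=0$, so that

$$\sqrt{\frac n{\log n}}\;d_{TV}(Q_n,\Pi_n)\longrightarrow\frac{|H^{-1/2}Z|}{\sqrt{2\pi}}\quad\text{in law.}$$

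Averaging therefore gains a factor $\sqrt{\log n}$ whenever $T[H^{-1}]\ne0$. If $T\neq0$, none of the four filters reaches the rate $n^{-1/2}$ of a batch Laplace approximation.

*Remark 3.6.* Assumption (u2) concerns the shape of $\ell$ at infinity. It holds with $\kappa=1$ for quadratic losses and with $\kappa=0$ for the logistic loss. No assumption refers to the iterates, or to the distance from $m_0$ to $\theta^*$.

*Remark 3.7.* The results are asymptotic, in fixed dimension, and concern full covariance matrices. Assumption (u1) excludes Poisson regression with logarithmic link, about which nothing is claimed.

## 4. Application: logistic and probit regression

In this section, the models are well specified, so $\mathbb E\,s_1=0$ and $\Sigma^*=H$.

**Logistic models.** Let $x=(a_1,\ldots,a_q,y)$, with covariates $a_j\in\mathbb R^d$ and label $y\in\{1,\ldots,q\}$, and let

$$\ell(\theta,x)=\log\sum_je^{\langle\theta,a_j\rangle}-\langle\theta,a_y\rangle.$$

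Assume that $\mathbb E|a_j|^2<\infty$, and that no $\theta\ne0$ makes all the $\langle\theta,a_j\rangle$ equal almost surely.

The Hessian is the covariance of $a_j$ under the probabilities $p_j\propto e^{\langle\theta,a_j\rangle}$. These are positive, which gives (d1) and (d2). The gradient is bounded by $2\max_j|a_j|$. Moreover,

$$\theta^\top\nabla^2\ell(\theta,x)\,\theta=\mathrm{Var}_p(\log p_j)\le\sum_jp_j\log^2p_j\le q.$$

So (u1), in its stronger form, and (u2), with $\kappa=0$, hold for $G=C(1+\max_j|a_j|^2)$.

Propositions 3.1 to 3.3 thus apply to all four filters. In particular, *the extended Kalman filter for logistic regression is consistent and efficient from every prior*. Proposition 3.4 applies if the covariates have eight moments.

In the binary case, take $a_1=a$, $a_2=0$ and $f(z)=\log(1+e^z)$. With $z^*=\langle\theta^*,a\rangle$,

$$\langle\theta^*,T[H^{-1}]\rangle=\mathbb E\,[z^*f'''(z^*)\,a^\top H^{-1}a].$$

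This is negative for $\theta^*\ne0$, since $zf'''(z)<0$ for $z\ne0$. Both limits in Remark 3.5 are then non-zero.

**Probit models.** Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Let $x=(a,y)$ with $y=\pm1$, and $\ell(\theta,x)=h(y\langle\theta,a\rangle)$, where

$$h(z)=-\log\Phi(z)=\frac{z^2}2-K(z),\qquad K(z)=\log\int_0^\infty e^{zt}\varphi(t)\,dt.$$

The derivatives of $K$ are the cumulants of $N(z,1)$ conditioned to be positive. Since $h''=K'\varphi/\Phi=1-K''$, one has $0<h''\le1$. The conditioned law is log-concave with variance at most one, so $h'''$ and $h''''$ are bounded.

For $z\ge0$, one has $|h'(z)|\le1$, and $z^2h''(z)$ is bounded. For $z<0$, one has $0<z-h'(z)\le K'(0)<1$, so that $h'(z)-h'(z^*)=z-z^*+O(1+|z^*|)$. In both cases,

$$h''(z)(z-z^*)^2\le\tfrac32\,(h'(z)-h'(z^*))(z-z^*)+C(1+z^{*2}).$$

Suppose $\mathbb E\,aa^\top$ is positive definite and $\mathbb E|a|^4<\infty$. Then Propositions 3.1 to 3.3 apply to (L), (A) and (V), with $G=C(1+|a|^4)$. Proposition 3.4 applies if $\mathbb E|a|^8<\infty$.

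The probit link is not canonical. Its extended Kalman filter is (2.1) with the Hessian replaced by the Fisher information of the observation [17]. This filter can fail.

**Proposition 4.1 (divergence).** *Take $d=1$, $a\equiv1$, $\theta^*=0$ and $Q_0=N(4,5)$. For the probit extended Kalman filter, $|m_n|\to\infty$ with probability at least $0.94$.*

## 5. Proofs of main results

Choose coordinates with $\theta^*=0$. Let $\mathbb E_n$ denote conditional expectation given $x_1,\ldots,x_{n-1}$. The letters $C$ and $c$ denote positive deterministic constants. The symbols $O$ and $o$ hold almost surely, with random constants. Put

$$G_n=G(x_n),\quad W_n=\sum_{k\le n}s_k,\quad\gamma_n=\|P_{n-1}\|,\quad\delta_n=m_n-m_{n-1},\quad J_n=S_n-S_{n-1}.$$

Let $\mu_n$ be the point mass at $m_{n-1}$ for (K), the point mass at $m_n$ for (L), $\tilde Q_n$ for (A), and $Q_n$ for (V). Its covariance is $\chi P_n$. Its mean $\bar m_n$ equals $m_{n-1}$ for (K), and $m_n$ otherwise. Define

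$$g_n=\int\nabla\ell_n\,d\mu_n,\qquad H_n=\int\nabla^2\ell_n\,d\mu_n.$$

The next two lemmas, proved in Appendix A, allow the filters to be treated together.

**Lemma 5.1.** *For all four filters,*

$$(1+\gamma_nG_n)^{-1}H_n\preceq J_n\preceq H_n,\tag{5.1a}$$

$$\int\langle\nabla\ell_n(\theta),\theta-\bar m_n\rangle\,d\mu_n\le d,\qquad\int|\theta-\bar m_n|^4d\mu_n\le C\gamma_n^2.\tag{5.1b}$$

*In particular, $P_n$ is non-increasing. For (L), (A) and (V), one has $\delta_n=-P_{n-1}g_n$. For (A),*

$$P_{n-1}-P_n\succeq(1+\gamma_nG_n)^{-1}P_{n-1}H_nP_{n-1}.\tag{5.1c}$$

**Lemma 5.2.** *For all four filters,*

$$|\delta_n|\le C\gamma_nG_n^{1/2}(1+|m_{n-1}|),\tag{5.2a}$$

$$|\delta_n+P_{n-1}\nabla\ell_n(m_{n-1})|\le C\gamma_n^{3/2}G_n(1+|m_{n-1}|).\tag{5.2b}$$

By (u1) and (d1), the function $D$ is convex, has a bounded Hessian, and has $0$ as its only stationary point. Its sublevel sets are compact.

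### 5.1. Proof of Proposition 3.1

The proof uses the quadratic form $V_n=m_n^\top S_nm_n$, familiar from least squares [12]. Here it need not decrease on average, but it does so whenever $m_n$ is large.

*Proof of (3.1) under (u2).* Define

$$b_n(\theta)=\ell_n(\theta)-\ell_n(0)-\langle s_n,\theta\rangle,\qquad e_n(\theta)=\langle\nabla\ell_n(\theta)-s_n,\theta\rangle,$$

$$\beta_n(\theta)=\inf_{\theta'}\big[b_n(\theta')+|\theta'-\theta|^2\big].$$

By convexity, $0\le\beta_n\le b_n\le e_n$. The functions $b_n$ and $\beta_n$ are convex and vanish at $0$. The first step is to show

$$V_n-V_{n-1}\le-c\,\beta_n(m_{n-1})-2\langle s_n,m_{n-1}\rangle+CG_n.\tag{5.3}$$

For (K), expanding the square gives

$$V_n-V_{n-1}=m_{n-1}^\top J_nm_{n-1}-2\langle g_n,m_{n-1}\rangle+g_n^\top P_ng_n.$$

By (u1) and (u2), this is at most $-(2-\kappa)e_n(m_{n-1})-2\langle s_n,m_{n-1}\rangle+CG_n$, which gives (5.3).

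For the other filters, $\delta_n=-P_{n-1}g_n$ gives

$$V_n-V_{n-1}=m_n^\top J_nm_n-2\langle g_n,m_n\rangle-\delta_n^\top S_{n-1}\delta_n.$$

Choose $\epsilon>0$ with $(1+\epsilon)\kappa<2$, and put $\bar e_n=\int e_n\,d\mu_n$. Write $m_n=\theta-(\theta-m_n)$ under the integrals defining $H_n$ and $g_n$. Then (5.1a), (u2) and (5.1b) yield

$$m_n^\top J_nm_n\le(1+\epsilon)(\kappa\bar e_n+G_n)+(1+\epsilon^{-1})G_n\operatorname{tr}P_0,$$

$$\langle g_n,m_n\rangle\ge\bar e_n+\langle s_n,m_{n-1}\rangle+\langle s_n,\delta_n\rangle-d.$$

Also, $\delta_n^\top S_{n-1}\delta_n\ge|\delta_n|^2/\gamma_1$ and $2|\langle s_n,\delta_n\rangle|\le|\delta_n|^2/(2\gamma_1)+CG_n$. Hence

$$V_n-V_{n-1}\le-c\,(\bar e_n+|\delta_n|^2)-2\langle s_n,m_{n-1}\rangle+CG_n.$$

Jensen's inequality gives $\bar e_n\ge b_n(m_n)$, and (5.3) follows.

Next, let $u$ be a unit vector. Then $\beta_n(u)\le e_n(u)\le3G_n^{1/2}$. Moreover, $\beta_n(u)=0$ implies $b_n(u)=0$, while $\mathbb E\,b_n(u)=D(u)>0$. So the finite convex function $\mathbb E\,\beta_n$ has a positive minimum on the unit sphere. With $c$ as in (5.3), set

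$$\xi_n=c\,|m_{n-1}|\,\beta_n\!\Big(\frac{m_{n-1}}{|m_{n-1}|}\Big)\mathbf 1_{\{|m_{n-1}|\ge1\}}+2\langle s_n,m_{n-1}\rangle.$$

Since $\beta_n(tu)\ge t\beta_n(u)$ for $t\ge1$, there is $c'>0$ such that

$$V_n-V_{n-1}\le-\xi_n+CG_n,\qquad\mathbb E_n\xi_n\ge c'(|m_{n-1}|-1),\qquad\mathbb E_n\xi_n^2\le C|m_{n-1}|^2.\tag{5.4}$$

Let $A_n=\max_{k\le n}|m_k|^2+\sum_{k<n}|m_k|$. The martingale $\sum_{k\le n}(\xi_k-\mathbb E_k\xi_k)$ has predictable variation at most $CA_n^{3/2}$. By the martingale strong law with exponent $3/5$, it is $O(1+A_n^{9/10})$.

Now sum the first inequality in (5.4) up to each time $k\le n$. Use $V_k\ge|m_k|^2/\gamma_1$ and $\sum_{k\le n}G_k=O(n)$. The result is $A_n=O(n+A_n^{9/10})$. Therefore $A_n=O(n)$, which gives (3.1). ∎

*Proof of (3.1) for (A) under (u2′).* Here $G$ may be taken constant. Let

$$F(m,P)=\int D\,dN(m,P/2).$$

By convexity, $F(m,P)\ge D(m)$, and $F$ is non-decreasing in $P$.

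Write $m=m_{n-1}$, $P=P_{n-1}$ and $|v|_P^2=v^\top Pv$. In the variable $u=P^{-1/2}(\theta-m)$, the density of $\tilde Q_n$ is at least $c\exp(-|u|^2/2-C|u|)$, whatever the value of $x_n$. Thus, for all $v$ with $|v|\le\sup|\nabla\ell|$,

$$N(m-Pv,P/2)\le C\,\tilde Q_n\quad\text{as measures.}\tag{5.5}$$

Consequently, $\nabla_m^2F\preceq C\,\mathbb E_nH_n$ on the segment from $m$ to $m_n$.

Put $\bar g=\mathbb E_ng_n$, $\nabla F=\nabla_mF(m,P)$ and $\tau=\mathbb E_n\operatorname{tr}(PH_nP)$. Monotonicity in $P$ and Taylor's formula give

$$\mathbb E_nF(m_n,P_n)-F(m,P)\le-\langle\nabla F,P\bar g\rangle+C\tau\le\tfrac14|\bar g-\nabla F|_P^2+C\tau.$$

By Jensen's inequality, (5.5) with $v=0$, and the Brascamp–Lieb inequality,

$$|\bar g-\nabla F|_P^2\le C\,\mathbb E_n\!\int|\nabla\ell_n-g_n|_P^2\,d\tilde Q_n\le C\,\mathbb E_n\!\int\operatorname{tr}(P\,\nabla^2\ell_n\,P\,\nabla^2\ell_n)\,d\tilde Q_n\le C\tau.$$

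By (5.1c), $\tau\le C\,\mathbb E_n\operatorname{tr}(P_{n-1}-P_n)$. So $F(m_n,P_n)+C\operatorname{tr}P_n$ is a non-negative supermartingale for $C$ large enough. Hence $D(m_n)$, and with it $m_n$, is almost surely bounded. ∎

*Conclusion.* The bound on $S_n$ in (3.2) follows from $\|J_n\|\le G_n$.

For the bound on $P_n$, use (d1) to fix $G_0$ such that $\mathbb E[\nabla^2\ell(0,x)\mathbf 1_{\{G\le G_0\}}]$ is positive definite. Let $r$ be a positive integer. By (5.2a) and Chebyshev's inequality, there is a deterministic $r'$ such that

$$\mu_n(|\theta|\le r')\ge\tfrac12\quad\text{whenever }|m_{n-1}|\le r\text{ and }G_n\le G_0.$$

Let $\rho(x)$ be the largest number in $[0,1]$ with $\nabla^2\ell(\theta,x)\succeq\rho(x)\nabla^2\ell(0,x)$ for all $|\theta|\le r'$. It is positive, by (d2) and compactness. Then (5.1a) gives

$$J_n\succeq\mathbf 1_{\{|m_{n-1}|\le r\}}\,Y(x_n),\qquad Y(x)=\frac{\rho(x)\,\mathbf 1_{\{G(x)\le G_0\}}}{2(1+\gamma_1G_0)}\,\nabla^2\ell(0,x).$$

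The matrix $Y$ is bounded, and $\mathbb E\,Y$ is positive definite. By the martingale strong law, almost surely and for every $r$,

$$S_n\succeq\#\{k<n:|m_k|\le r\}\;\mathbb E\,Y-o(n)I.$$

By (3.1), for some random $r$, the count on the right is at least $n/2$ for every $n$. This proves (3.2). ∎

### 5.2. Proof of Proposition 3.2

With (3.2) available, the proof follows the scheme of [22]: descent of the divergence, then linearisation.

*Convergence of $m_n$.* Since $D\ge0$ has a bounded Hessian, $|\nabla D|\le C(1+D)$. Write $m=m_{n-1}$. Taylor's formula and Lemma 5.2 give

$$\mathbb E_nD(m_n)\le D(m)-\nabla D(m)^\top P_{n-1}\nabla D(m)+C\gamma_n^{3/2}(1+|m|)(1+D(m))+C\gamma_n^2(1+|m|)^2.$$

By Proposition 3.1 and summation by parts, $\sum\gamma_n^{3/2}(1+|m_{n-1}|)<\infty$. Since $|m_n|=O(\sqrt n)$, also $\sum\gamma_n^2(1+|m_{n-1}|)^2<\infty$.

The Robbins–Siegmund theorem, together with $\|S_n\|=O(n)$, shows that $D(m_n)$ converges and that $\sum n^{-1}|\nabla D(m_n)|^2<\infty$. So $(m_n)$ is bounded, and a subsequence converges to the only stationary point. Hence $D(m_n)\to0$ and $m_n\to0$. ∎

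*Linearisation.* For all four filters, $S_nm_n=S_{n-1}m_{n-1}+J_n\bar m_n-g_n$. Therefore

$$S_nm_n=S_0m_0-W_n+\sum_{k\le n}R_k,\qquad R_k=J_k\bar m_k-g_k+s_k.\tag{5.6}$$

Let $\omega(t,x)=\sup_{|\theta|\le t}\|\nabla^2\ell(\theta,x)-\nabla^2\ell(0,x)\|\le2G(x)$, and set

$$\varepsilon_k=\gamma_kG_k^2+\Big(\int\omega(|\theta|,x_k)^2\,d\mu_k\Big)^{1/2}.$$

By (5.1a), $\|J_k-H_k\|\le\gamma_kG_k^2$. Taylor's formula and the Cauchy–Schwarz inequality then give

$$\|J_k-\nabla^2\ell_k(0)\|\le\varepsilon_k,\qquad|R_k|\le2\varepsilon_k\big(|\bar m_k|+\sqrt{d\gamma_k}\big).\tag{5.7}$$

Since $\mathbb E\,G<\infty$, one has $\gamma_kG_k\to0$. Also, $\mu_k(|\theta|>t)\to0$ for each $t>0$. So $\varepsilon_k\le\omega(t,x_k)+o(1)G_k$. As $\mathbb E\,\omega(t,x)\to0$ when $t\to0$, the strong law gives $\sum_{k\le n}\varepsilon_k=o(n)$. By (5.7), $S_n/n\to H$. ∎

*Conclusion.* Define

$$u_n=n^{1/4}+\max_{0\le k\le n}(k+1)^{3/4}|m_k|,\qquad w_n=\max_{1\le k\le n}k^{-1/4}|W_k|.$$

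Summation by parts gives $\sum_{k\le n}\varepsilon_kk^{-3/4}=o(n^{1/4})$. So, by (5.7),

$$\sum_{k\le n}|R_k|=o(n^{1/4})\,u_n.\tag{5.8}$$

Inserting this into (5.6) gives $(n+1)^{3/4}|m_n|\le O(1+w_n)+o(1)u_n$. Since $u_n$ and $w_n$ are non-decreasing, it follows that

$$u_n=O(n^{1/4}+w_n).\tag{5.9}$$

The law of the iterated logarithm gives $w_n=O(n^{1/4}\lambda_n^{1/2})$. Hence $|m_n|=O(\sqrt{\lambda_n/n})$. ∎

### 5.3. Proof of Proposition 3.3

*Proof of (i).* Doob's inequality on dyadic blocks gives $\mathbb E\,w_n\le Cn^{1/4}$. By (5.8) and (5.9), $\sum_{k\le n}R_k=o_{\mathbb P}(\sqrt n)$. The claim follows from (5.6), the limit $S_n/n\to H$, and the central limit theorem. ∎

*Proof of (ii).* This is a convexity argument in the manner of [11]. In the variable $u=\sqrt n(\theta-m_n)$, the law $Q_n$ becomes $N(0,nP_n)$, which converges to $N(0,H^{-1})$ in total variation.

In the same variable, $\Pi_n$ has density proportional to $e^{-\psi_n}$, where $\psi_n$ is convex and $\psi_n(0)=0$. The strong law for $\nabla^2\ell_k(0)$ and $\omega(t,x_k)$ shows that $\nabla^2\psi_n\to H$ uniformly on compact sets. It also gives

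$$\zeta_n:=\nabla\psi_n(0)=n^{-1/2}\big(W_n+n(H+o(1))m_n+O(1)\big).$$

By (i), $\zeta_n\to0$ in probability.

Every subsequence has a further subsequence along which $\zeta_n\to0$ almost surely. Along the latter, $\psi_n(u)\to\frac12u^\top Hu$ locally uniformly. By convexity, eventually

$$\psi_n(u)\ge c|u|\quad\text{for }|u|\ge1.\tag{5.10}$$

Dominated convergence then gives convergence of the normalised densities in $L^1$. ∎

### 5.4. Proof of Proposition 3.4

The linearisation (5.6) is now taken one order further. The following lemma is proved in Appendix B.

**Lemma 5.3.** *Let $v_k=H^{-1}W_{k-1}/k$. Under (u3), there are $Z_n$ converging in law to $N(0,\Xi)$ such that*

$$\tfrac12\sum_{k\le n}T[v_kv_k^\top]=\tfrac12T[\Gamma]\log n+Z_n\sqrt{\log n}+O(\lambda_n).$$

The estimates below repeatedly use summation by parts with $\sum_{k\le n}G_k^2=O(n)$.

*First-order estimates.* Under (u3), $\omega(t,x)\le tG(x)$, so $\varepsilon_k=O(G_k^2\sqrt{\lambda_k/k})$. By (5.7) and the law of the iterated logarithm for $\nabla^2\ell_k(0)$,

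$$S_n=nH+O(\sqrt{n\lambda_n}),\qquad\sum_{k\le n}|R_k|=O(\log^2n).$$

Thus (5.6) becomes

$$W_n+nHm_n=\sum_{k\le n}R_k+O(\lambda_n).\tag{5.11}$$

Together with (5.2a), these estimates give

$$\bar m_k=-v_k+O(G_k^{1/2}k^{-1}\log^2k),\qquad P_k=k^{-1}H^{-1}+O(k^{-3/2}\lambda_k^{1/2}).\tag{5.12}$$

*Expansion of the remainder.* Let $T_k=\nabla^3\ell_k(0)$, and write $r_k=G_k^2k^{-3/2}\log^3(k+1)$. Note that $\sum r_k<\infty$. Taylor's formula, (5.1a) and (5.1b) give

$$J_k\bar m_k=\nabla^2\ell_k(0)\bar m_k+T_k[\bar m_k\bar m_k^\top]+O(r_k),$$

$$g_k-s_k=\nabla^2\ell_k(0)\bar m_k+\tfrac12T_k[\bar m_k\bar m_k^\top+\chi P_k]+O(r_k).$$

Subtracting, and using (5.12),

$$R_k=\tfrac12T_k[M_k]+O(r_k),\qquad M_k=v_kv_k^\top-\chi k^{-1}H^{-1}.$$

The matrices $M_k$ are predictable and $O(\lambda_k/k)$. So the martingale $\sum(T_k-T)[M_k]$ has finite predictable variation, and is almost surely bounded. Lemma 5.3 now yields

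$$\sum_{k\le n}R_k=B\log n+Z_n\sqrt{\log n}+O(\lambda_n).\tag{5.13}$$

*Conclusion.* Return to $\psi_n$ and $\zeta_n$ from Section 5.3, and put $\eta_n=\sqrt{\lambda_n/n}$. Taylor's formula and (5.11) give

$$\sqrt n\,\zeta_n=W_n+nHm_n+O(\lambda_n)=\sum_{k\le n}R_k+O(\lambda_n).\tag{5.14}$$

In particular, $\zeta_n\to0$ almost surely, so (5.10) holds eventually.

Furthermore, $\nabla^2\psi_n(0)=H+O(\eta_n)$, and $\nabla^3\psi_n=O(n^{-1/2})$ uniformly. Hence, uniformly in $u$,

$$\Big|e^{-\psi_n(u)}-e^{-\langle\zeta_n,u\rangle-u^\top Hu/2}\Big|=O(\eta_n)\,(|u|^2+|u|^3)\,e^{-c|u|}.$$

In the variable $u$, therefore, $\Pi_n$ is within $O(\eta_n)$ of $N(-H^{-1}\zeta_n,H^{-1})$ in total variation. By (5.12), $Q_n$ is within $O(\eta_n)$ of $N(0,H^{-1})$.

The distance between these two Gaussians is

$$2\Phi(t/2)-1=t/\sqrt{2\pi}+O(t^3),\qquad t=|H^{-1/2}\zeta_n|=O(n^{-1/2}\log^2n).$$

Formula (3.3) follows from (5.13) and (5.14). ∎

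### 5.5. Proof of Proposition 4.1

The filter reads

$$S_n=S_{n-1}+\mathcal I(m_{n-1}),\qquad m_n=m_{n-1}+P_n\,y_n\,|h'(y_nm_{n-1})|,$$

where

$$\mathcal I(\theta)=\frac{\varphi(\theta)^2}{\Phi(\theta)\Phi(-\theta)}\le\bar{\mathcal I}(|\theta|),\qquad\bar{\mathcal I}(t)=2(1+t)\varphi(t).$$

The function $\bar{\mathcal I}$ decreases on $[1,\infty)$.

Call step $n$ a miss if $y_n$ differs from the sign of $m_{n-1}$, counting zero as positive. Misses are independent and have probability $1/2$. Let $N_k$ be their number up to time $k$, and let $\sigma$ be the first $n$ with $S_n>1/4$.

For $n<\sigma$, one has $P_n\ge4$. A miss then gives $|m_n|\ge3|m_{n-1}|$, because $|h'(z)|\ge|z|$ for $z<0$. Any other step gives $|m_n|\ge|m_{n-1}|$. So $|m_k|\ge4\cdot3^{N_k}$ for $k<\sigma$.

If $\sigma<\infty$, it follows that $\sum_{k\ge0}\bar{\mathcal I}(4\cdot3^{N_k})>1/4-1/5=0.05$. This sum has expectation $2\sum_{j\ge0}\bar{\mathcal I}(4\cdot3^j)<0.003$. By Markov's inequality, $\mathbb P(\sigma<\infty)\le0.06$. On the complementary event, $|m_n|\to\infty$ almost surely. ∎

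## Appendix A. Proofs of the filter lemmas

### A.1. Lemma 5.1

For (K) and (L), the claims follow from the definitions and from the equation of the mode.

For (V), the objective is strictly convex and coercive in $(m,P^{1/2})$. Its stationarity equations are $S_{n-1}\delta_n=-g_n$ and $J_n=H_n$, as in [13]. Gaussian integration by parts shows that the first integral in (5.1b) equals $\operatorname{tr}(P_nH_n)\le d$. The bound on the fourth moment is immediate.

For (A), the covariance is enclosed between the Cramér–Rao and Brascamp–Lieb bounds, a device used for expectation propagation in [6]. Let $e^{-U}$ be the density of $\tilde Q_n$, so that $\nabla U=S_{n-1}(\theta-m_{n-1})+\nabla\ell_n$. Integration by parts gives

$$\int\nabla U\,d\tilde Q_n=0,\qquad\int(\theta-m_n)\nabla U^\top d\tilde Q_n=I,\qquad\int\nabla U\,\nabla U^\top d\tilde Q_n=S_{n-1}+H_n.$$

The first identity is $\delta_n=-P_{n-1}g_n$. The trace of the second shows that the first integral in (5.1b) equals $d-\operatorname{tr}(S_{n-1}P_n)$. The second and third, with the Cauchy–Schwarz inequality, give $P_n\succeq(S_{n-1}+H_n)^{-1}$, that is, $J_n\preceq H_n$.

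Let $X(\theta)=P_{n-1}^{1/2}\nabla^2\ell_n(\theta)P_{n-1}^{1/2}$, so that $0\preceq X\preceq\gamma_nG_nI$. The Brascamp–Lieb inequality, applied to linear functions, gives

$$P_{n-1}^{-1/2}P_nP_{n-1}^{-1/2}\preceq\int(I+X)^{-1}d\tilde Q_n\preceq I-\frac1{1+\gamma_nG_n}\int X\,d\tilde Q_n.$$

This is (5.1c). Inverting, and using $(I-M)^{-1}\succeq I+M$ for $0\preceq M\prec I$, gives the lower bound in (5.1a).

Finally, the Brascamp–Lieb inequality bounds the variance of $|\theta-m_n|^2$ by $4\gamma_n\operatorname{tr}P_n\le4d\gamma_n^2$. This completes (5.1b). ∎

### A.2. Lemma 5.2

If $\gamma_nG_n>1$, then (5.2b) follows from (5.2a) and (u1). So (5.2b) needs proof only when $\gamma_nG_n\le1$.

For (K), inequality (5.2a) is immediate. The vector in (5.2b) is $P_{n-1}J_nP_ng_n$, whose norm is at most $\gamma_n^2G_n^{3/2}\le\gamma_n^{3/2}G_n$.

For the other filters, let $z=g_n-\nabla\ell_n(m_n)$. A convex function with Hessian at most $G_n$ satisfies

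$$|\nabla\ell_n(\theta)-\nabla\ell_n(m_n)|^2\le G_n\langle\nabla\ell_n(\theta)-\nabla\ell_n(m_n),\theta-m_n\rangle\le G_n^2|\theta-m_n|^2.$$

Integrating against $\mu_n$, and using (5.1b), gives $|z|^2\le d\min(G_n,\gamma_nG_n^2)$. By monotonicity of $\nabla\ell_n$,

$$|\delta_n|^2/\gamma_n\le\delta_n^\top S_{n-1}\delta_n=-\langle g_n,\delta_n\rangle\le-\langle\nabla\ell_n(m_{n-1})+z,\delta_n\rangle.$$

This proves (5.2a). The vector in (5.2b) has norm at most $\gamma_n(G_n|\delta_n|+|z|)$, which gives the required bound when $\gamma_nG_n\le1$. ∎

## Appendix B. The martingale central limit theorem and Lemma 5.3

Let $t_j=H^{-1}s_j$ and $U_k=\sum_{j\le k}t_j$, so that $v_k=U_{k-1}/k$. The $t_j$ are centred, with covariance $\Gamma$. They have finite fourth moments, by (u1) and (u3). One has

$$U_kU_k^\top-k\Gamma=\sum_{j\le k}E_j,\qquad E_j=U_{j-1}t_j^\top+t_jU_{j-1}^\top+(t_jt_j^\top-\Gamma).$$

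Put $c_j=\sum_{k>j}k^{-2}$, so that $jc_j\to1$. Exchanging the order of summation gives

$$\sum_{k\le n}v_kv_k^\top=\Gamma\log n+O(1)+\sum_{j\le n}(c_j-c_n)E_j.$$

By the law of the iterated logarithm, $c_n\sum_{j\le n}E_j=O(\lambda_n)$. The series $\sum c_j(t_jt_j^\top-\Gamma)$ converges almost surely. Hence, with $L_n=\sum_{j\le n}c_jU_{j-1}t_j^\top$,

$$\sum_{k\le n}v_kv_k^\top=\Gamma\log n+L_n+L_n^\top+O(\lambda_n).\tag{B.1}$$

Since $T$ is symmetric, the expansion in Lemma 5.3 holds with $Z_n=T[L_n]/\sqrt{\log n}$. It remains to check the two conditions of the central limit theorem for the martingale $T[L_n]$.

*Conditional covariance.* Its $(\alpha,\alpha')$ entry is

$$T_{\alpha\beta\nu}T_{\alpha'\beta'\nu'}\,\Gamma_{\nu\nu'}\sum_{j\le n}(jc_j)^2\,(v_jv_j^\top)_{\beta\beta'}.$$

Since $\mathbb E\|L_n\|^2\le C\log(n+1)$, formula (B.1) shows that $(\log n)^{-1}\sum_{j\le n}v_jv_j^\top\to\Gamma$ in probability. So the conditional covariance, divided by $\log n$, converges in probability to $\Xi$.

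*Fourth moments.* The fourth moments of the increments have sum at most $C\sum_jc_j^4\,j^2<\infty$. After division by $\log^2n$, this tends to zero. ∎

## Appendix C. Background results

*Brascamp–Lieb inequality* [4]. Let $e^{-U}$ be a probability density, with $U$ of class $C^2$ and $\nabla^2U$ positive definite. Every square-integrable $C^1$ function $f$ satisfies

$$\mathrm{Var}(f)\le\int\nabla f^\top(\nabla^2U)^{-1}\nabla f\;e^{-U}.$$

*Robbins–Siegmund theorem* [19]. Let $Y_n\ge0$ be adapted, and let $a_n,b_n,z_n\ge0$ be predictable, with $\mathbb E_nY_n\le(1+a_n)Y_{n-1}+b_n-z_n$. Almost surely on the event $\sum(a_n+b_n)<\infty$, the sequence $Y_n$ converges and $\sum z_n<\infty$.

*Martingale strong law* [10, Chapter 2]. A square-integrable martingale with predictable variation $\langle M\rangle_n$ satisfies $M_n=O(1+\langle M\rangle_n^p)$ almost surely, for each $p>1/2$.

*Martingale central limit theorem* [10, Corollary 3.1]. Let $M_n$ be a centred square-integrable martingale in $\mathbb R^d$, and let $a_n\to\infty$ be deterministic. Suppose that $\langle M\rangle_n/a_n$ converges in probability to a constant matrix $\Xi$, and that $a_n^{-2}\sum_{k\le n}\mathbb E|M_k-M_{k-1}|^4\to0$. Then $M_n/\sqrt{a_n}$ converges in law to $N(0,\Xi)$.
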